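\documentclass[a4paper,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\swapnumbers

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\IM}{Im}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sfg}{\mathsf{g}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{flushleft}
{\Large\bf Nevanlinna matrix estimates from a monotonicity formula}
\\[5mm]
{\small
\textbf{Abstract.}
Reiffenstein proved that the order of the Nevanlinna matrix of a limit circle Jacobi matrix is at least the convergence exponent of its off-diagonal entries. This is a case of his universal lower bound for the monodromy matrix of a Hamburger Hamiltonian, whose proof rests on estimates for Weyl coefficients. We obtain the full lower bound, with an explicit constant, by differentiating $yy^*$ for a solution $y$ of the canonical system and applying the inequality of arithmetic and geometric means. For the off-diagonal entries alone, a few lines with the Christoffel--Darboux formula suffice. We also derive his general upper bound from Gr\"onwall's inequality.
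}
\end{flushleft}

\section{Introduction}

This paper concerns two classes of equations. The first consists of the canonical systems
\begin{equation}\label{sys}
y'(t)=zJH(t)y(t),\qquad t\in(0,L),\qquad
J:=\begin{pmatrix}0&-1\\1&0\end{pmatrix},
\end{equation}
whose \emph{Hamiltonian} $H$ is a measurable function with real symmetric $2\times2$ matrices as values, $H\ge0$ and $\tr H=1$. The second consists of the eigenvalue equations of Jacobi matrices with diagonal entries $a_n\in\mathbb R$ and off-diagonal entries $b_n>0$, $n\ge0$. It is contained in the first: Jacobi matrices correspond to certain piecewise constant $H$, the \emph{Hamburger Hamiltonians}. Throughout we are in limit circle case, that is, $L<\infty$.

The spectral information is then carried by an entire matrix function, the monodromy matrix $W_H$ or, in Jacobi language, the Nevanlinna matrix. Its order $\rho$ measures the density of the eigenvalues. It is natural to compare $\rho$ with the convergence exponent
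\[
\mathcal E\big((b_n)\big):=\inf\Big\{p>0:\ \sum_n b_n^{-p}<\infty\Big\}.
\]
The classical way to bound $\rho$ from below uses leading coefficients of orthogonal polynomials, see \cite{BS14,PRW17} and \cite[Section~2]{PW22}. It yields $\rho\ge\mathcal E((b_n))$ when $(b_n)$ is sufficiently regular.

Reiffenstein \cite{Rei25} showed that no regularity is needed. He deduced this from a lower bound valid for every Hamburger Hamiltonian, \cite[Theorem~3.1]{Rei25}, which we regard as the main theorem of that paper. His proof, the only one we know of, builds on work of Langer, Reiffenstein and Woracek \cite{LRW24}. There, two-sided estimates for Weyl coefficients are used to compare the logarithm of an entry of $W_H$ with the integral of an implicitly defined kernel $K_H$, and this integral is then estimated along partitions of $[0,L]$. The upper bounds in \cite{Rei25} have the same source.

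We give proofs that need neither Weyl coefficients nor $K_H$ nor any function theory. The point is that, for $z=ir$, the quantity $E=\IM(y_2\overline{y_1})$ grows across any interval $I$ at least by the factor
\[
1+2r\Big(\det\int_I H\Big)^{1/2}.
\]
This is Lemma~\ref{lem:growth}. Multiplying these factors gives all lower bounds at once. The results are arranged as follows.
\begin{itemize}
\item[$\rhd$] Theorem~\ref{thm:main} is the main theorem of \cite{Rei25}, and Theorem~\ref{thm:point} is its pointwise companion. Both come with explicit constants. Section~\ref{sec:jac} contains the Jacobi versions.
\item[$\rhd$] Proposition~\ref{prop:cd} is a separate proof of $\rho\ge\mathcal E((b_n))$, which can be read without knowing about canonical systems.
\item[$\rhd$] Theorem~\ref{thm:upper} is the general upper bound \cite[Theorem~4.1]{Rei25}. Its proof also shows that the product of the above factors, for the best partition, always gives the right size of $\log\|W_H\|$, see Corollary~\ref{cor:two}.
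\end{itemize}
We do not revisit the applications in \cite[Section~4]{Rei25}, nor the localised estimate for $K_H$ proved there.

Several ideas have earlier sources. The formula for $E'$ is the classical Lagrange identity. Its discrete form is the usual route to Carleman's criterion, cf.\ \cite[Chapter~1]{Akh65} and \cite[Remark~4.3]{BS14}, and Proposition~\ref{prop:cd} iterates that argument. Products of a similar shape occur in the truncation error estimates for Stieltjes fractions of Henrici and Pfluger \cite{HP66}. The role of $\det\int_IH$, and the partition in Section~\ref{sec:upper}, are taken from \cite{LRW24}. Estimating from above with a norm that changes from one interval to the next is the method of Romanov \cite{Rom17}, refined in \cite{PW22}.

\section{Preliminaries}

\subsection{Hamiltonians and the monodromy matrix}

Let $e_1,e_2$ be the standard basis of $\mathbb C^2$. We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the operator norm. The monodromy matrix $W_H=(w_{ij})_{i,j=1}^2$ is determined by
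\[
y(L)=W_H(z)^\top y(0)\qquad\text{for all solutions $y$ of \eqref{sys}}.
\]
In particular, $y_2(L)=w_{22}(z)$ if $y(0)=e_2$. The order of $W_H$ is
\[
\rho:=\limsup_{r\to\infty}\frac{\log\log\max_{|z|=r}\|W_H(z)\|}{\log r}.
\]
For $0\le t_0\le t_1\le L$ put
\[
\Omega(t_0,t_1):=\int_{t_0}^{t_1}H(t)\,dt .
\]
This matrix is positive semidefinite with trace $t_1-t_0$. Its determinant is at most $(t_1-t_0)^2$, depends continuously on the endpoints, and does not decrease when the interval is enlarged.

A limit circle Hamburger Hamiltonian is given by summable \emph{lengths} $l_j>0$ and by \emph{angles} $\phi_j\in\mathbb R$, $j\ge1$, where $\phi_{j+1}-\phi_j\notin\pi\mathbb Z$. With $x_n:=l_1+\dots+l_n$, $x_0:=0$ and $L:=\lim x_n$, it is
\[
H(t):=\xi_{\phi_j}\xi_{\phi_j}^\top\quad\text{for }x_{j-1}\le t<x_j,
\qquad \xi_\phi:=(\cos\phi,\sin\phi)^\top .
\]
For an integer $s\ge2$ we set, as in \cite{Rei25},
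\[
b_j^{(s)}:=\big(\det\Omega(x_j,x_{j+s})\big)^{-1/2},\qquad j\ge0 .
\]
These numbers are finite by the condition on the angles. They tend to infinity with $j$, because $b_j^{(s)}\ge(L-x_j)^{-1}$.

\subsection{A monotonicity formula}

The following lemma holds for every Hamiltonian.

\begin{lemma}\label{lem:growth}
Let $y$ solve \eqref{sys} with $z=ir$, $r>0$. Put $E:=\IM(y_2\overline{y_1})$ and assume $E(0)\ge0$. Then $E'=r\,y^*Hy\ge0$, and for $0\le t_0\le t_1\le L$,
\begin{equation}\label{growth}
E(t_1)-E(t_0)\ \ge\ r\,y(t_0)^*\Omega(t_0,t_1)y(t_0)\ \ge\ 2r\sqrt{\det\Omega(t_0,t_1)}\;E(t_0).
\end{equation}
\end{lemma}

\begin{proof}
Splitting into real and imaginary parts, we have $yy^*=G+iEJ$ with a real symmetric matrix $G\ge0$. Here $\det G=E^2$, since $\det(yy^*)=0$, and $y^*Xy=\tr(GX)$ for real symmetric $X$. By \eqref{sys},
\[
(yy^*)'=ir\,(JH\,yy^*+yy^*\,HJ).
\]
In view of $JHG+GHJ=\tr(GH)J$, the imaginary and real parts of this equation are
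\[
E'=r\tr(GH),\qquad G'=2rE\,JHJ^\top .
\]
The first gives $E\ge0$. By the second, $G$ is then nondecreasing. Hence, with $\Omega:=\Omega(t_0,t_1)$,
\[
E(t_1)-E(t_0)=r\int_{t_0}^{t_1}\tr(GH)\,dt
\ge r\tr\big(G(t_0)\Omega\big)
\ge 2r\sqrt{\det G(t_0)\det\Omega}.
\]
The last step is the inequality of arithmetic and geometric means for the eigenvalues of $\Omega^{1/2}G(t_0)\Omega^{1/2}$.
\end{proof}

\subsection{Passing to Jacobi parameters}\label{sec:dict}

Consider a Jacobi matrix in limit circle case. Let $p_n,q_n$ be its polynomials of the first and second kind, with $p_0=1$, $q_0=0$, $q_1=1/b_0$. Let $A,B,C,D$ be the entries of its Nevanlinna matrix, so that
\[
B(z)=-1+z\sum_{k=0}^\infty q_k(0)p_k(z),\qquad D(z)=z\sum_{k=0}^\infty p_k(0)p_k(z).
\]
We use the standard correspondence from \cite{Kac99}: the relations
\[
\sqrt{l_{n+1}}\,\xi_{\phi_{n+1}}=v_n:=\big(-q_n(0),\,p_n(0)\big)^\top,\qquad n\ge0,
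\]
define a limit circle Hamburger Hamiltonian, the entries of $W_H$ are $A,B,C,D$ up to signs and position, and $w_{22}=-B$.

The recurrence $b_{n+1}v_{n+2}+a_{n+1}v_{n+1}+b_nv_n=0$ and $\det(v_0,v_1)=1/b_0$ give
\[
\det(v_n,v_{n+1})=\frac1{b_n},\qquad \det(v_n,v_{n+2})=-\frac{a_{n+1}}{b_nb_{n+1}} .
\]
Since $\det\Omega(x_n,x_{n+s})=\sum_{n\le j<k<n+s}\det(v_j,v_k)^2$ by the Cauchy--Binet formula, we get
\begin{equation}\label{dict}
b_n^{(2)}=b_n,\qquad b_n^{(3)}=\frac{b_nb_{n+1}}{\sqrt{a_{n+1}^2+b_n^2+b_{n+1}^2}} .
\end{equation}

\section{Lower bounds}

\subsection{Hamiltonian parameters}

Throughout this subsection $H$ is a limit circle Hamburger Hamiltonian and $s\ge2$ is an integer. We begin with the statement of \cite[Theorem~3.1]{Rei25}, where the constant is left unspecified.

\begin{theorem}\label{thm:main}
Let $\sff,\sfg\colon(0,\infty)\to(0,\infty)$ be arbitrary functions such that
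\[
\sum_{j=1}^\infty\sff\big(b_j^{(s)}\big)=\infty,\qquad \sum_{j=1}^\infty\sfg(1/j)<\infty ,
\]
and put $\sfg^-(t):=\sup\{u>0:\sfg(u)<t\}\in(0,\infty]$. Then, along some strictly increasing sequence $r_m\to\infty$ of positive numbers,
\[
\log|w_{22}(ir_m)|\ge\frac1{4s}\cdot\frac1{\sfg^-(\sff(r_m))} .
\]
\end{theorem}

Before giving the proof we record what this means for the order.

\begin{corollary}\label{cor:order}
We have $\rho\ge\mathcal E\big((b_j^{(s)})_{j\ge0}\big)$.
\end{corollary}

\begin{proof}
For $0<p<\mathcal E((b_j^{(s)}))$ and $q>1$, take $\sff(u)=u^{-p}$ and $\sfg(u)=u^q$. This gives $\log|w_{22}(ir_m)|\ge r_m^{p/q}/(4s)$, hence $\rho\ge p/q$.
\end{proof}

The theorem is a consequence of an inequality that holds for all large $r$.

\begin{proposition}\label{prop:sum}
There is $r_0>0$, depending only on $H$, such that
\begin{equation}\label{sum}
\log|w_{22}(ir)|\ge\frac1{4s}\sum_{j=2}^\infty\log\Big(1+\frac{2r}{b_j^{(s)}}\Big),\qquad r\ge r_0 .
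\end{equation}
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:growth} to the solution with $y(0)=e_2$, for which $E(0)=0$. Put $\omega(t):=e_2^\top\Omega(0,t)e_2$. The first inequality in \eqref{growth} gives
\[
E(x_2)\ge r\omega(x_2)=r\,(l_1\sin^2\phi_1+l_2\sin^2\phi_2)>0 .
\]
At the other end we have $y_1(L)=-ir\int_0^Le_2^\top Hy\,dt$, so by the Cauchy--Schwarz inequality
\[
|y_1(L)|^2\le r^2\omega(L)\int_0^Ly^*Hy\,dt=r\omega(L)E(L).
\]
Together with $E(L)\le|y_1(L)||y_2(L)|$ this yields $E(L)\le r\omega(L)|w_{22}(ir)|^2$.

In between, \eqref{growth} says that $E(x_{j+s})\ge(1+2r/b_j^{(s)})E(x_j)$. Take logarithms and sum over $j\ge2$. The sum telescopes in each residue class modulo $s$, and $E$ is nondecreasing. Therefore
\[
\frac1s\sum_{j=2}^\infty\log\Big(1+\frac{2r}{b_j^{(s)}}\Big)
\le\log\frac{E(L)}{E(x_2)}
\le2\log|w_{22}(ir)|+\log\frac{\omega(L)}{\omega(x_2)} .
\]
The case $s=2$ shows that $|w_{22}(ir)|\to\infty$ as $r\to\infty$. So from some $r_0$ on, the right-hand side is at most $4\log|w_{22}(ir)|$.
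\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\alpha_1\le\alpha_2\le\dots$ be the numbers $b_j^{(s)}$, $j\ge2$, arranged by size. For $r=\alpha_n$, at least $n$ summands in \eqref{sum} exceed $1$. Thus
\[
\log|w_{22}(i\alpha_n)|\ge\frac n{4s}\qquad\text{whenever }\alpha_n\ge r_0 .
\]
As $\sum\sff(\alpha_n)$ diverges and $\sum\sfg(1/n)$ converges, we have $\sfg(1/n)<\sff(\alpha_n)$ for infinitely many $n$. For these $n$, the definition of $\sfg^-$ gives $n\ge1/\sfg^-(\sff(\alpha_n))$. Since $\alpha_n\to\infty$, we can pick $(r_m)$ among the corresponding $\alpha_n\ge r_0$.
\end{proof}

The remaining summands in \eqref{sum} give the pointwise bound \cite[Theorem~3.6]{Rei25}. There the constant depends on $H$.

\begin{theorem}\label{thm:point}
Let $0\le f_j\le1/b_j^{(s)}$ for $j\ge1$, and put $h(r):=1+\max\{j\ge1:f_j>1/r\}$, where $\max\emptyset:=1$. Then
\[
\log|w_{22}(ir)|\ge\frac r{4s}\sum_{j=h(r)}^\infty f_j,\qquad r\ge r_0 .
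\]
\end{theorem}

\begin{proof}
For $j\ge h(r)\ge2$ we have $rf_j\le1$. Now use \eqref{sum} and $\log(1+2x)\ge x$ for $x\in[0,1]$.
\end{proof}

\subsection{Jacobi parameters}\label{sec:jac}

Inserting \eqref{dict} and $w_{22}=-B$ into Theorem~\ref{thm:main}, Corollary~\ref{cor:order} and Theorem~\ref{thm:point}, we obtain \cite[Theorem~3.8, Corollary~3.9, Theorem~3.10]{Rei25}.

\begin{theorem}
Consider a Jacobi matrix in limit circle case. Let $s\in\{2,3\}$, and let $c_n:=b_n^{(s)}$ be the corresponding sequence in \eqref{dict}.
\begin{itemize}
\item[\rm(i)] If $\sff,\sfg\colon(0,\infty)\to(0,\infty)$ satisfy $\sum\sff(c_n)=\infty$ and $\sum\sfg(1/n)<\infty$, then $4s\log|B(ir_m)|\ge1/\sfg^-(\sff(r_m))$ along a strictly increasing sequence $r_m\to\infty$.
\item[\rm(ii)] The order of the Nevanlinna matrix is at least $\mathcal E((c_n))$.
\item[\rm(iii)] For large $r$ we have $4s\log|B(ir)|\ge r\sum_{n\ge h(r)}1/c_n$, where $h(r):=1+\max\{n:c_n<r\}$.
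\end{itemize}
\end{theorem}

For $s=2$ one can work with the polynomials directly. We need the Christoffel--Darboux formula and its counterpart for $B$ and $D$, see \cite[Chapters~1 and~2]{Akh65}. With $S_n:=\sum_{k=0}^n|p_k(ir)|^2$ and $S:=\lim S_n$ they read
\begin{equation}\label{cd}
rS_n=b_n\IM\big(p_{n+1}(ir)\overline{p_n(ir)}\big),\qquad
rS=\IM\big(B(ir)\overline{D(ir)}\big).
\end{equation}

\begin{proposition}\label{prop:cd}
For a Jacobi matrix in limit circle case and every $r>0$,
\[
|B(ir)|^2\sum_{k=0}^\infty p_k(0)^2\ \ge\ \sum_{k=0}^\infty|p_k(ir)|^2\ \ge\ \prod_{n=0}^\infty\Big(1+\frac{r^2}{b_n^2}\Big).
\]
In particular, $\rho\ge\mathcal E((b_n))$.
\end{proposition}

\begin{proof}
By \eqref{cd} we have $rS_n\le b_n|p_{n+1}(ir)|\sqrt{S_n}$, so
\[
S_{n+1}=S_n+|p_{n+1}(ir)|^2\ge\Big(1+\frac{r^2}{b_n^2}\Big)S_n .
\]
As $S_0=1$, the second inequality follows. The first follows from $rS\le|B(ir)||D(ir)|$ and the Cauchy--Schwarz estimate $|D(ir)|^2\le r^2S\sum p_k(0)^2$. Finally, the product is at least $2^{\#\{n:\,b_n\le r\}}$. Hence $\#\{n:b_n\le r\}=\mathrm O(r^p)$ for all $p>\rho$, which implies $\mathcal E((b_n))\le\rho$.
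\end{proof}

\begin{remark}
Expanded, the product is the sum of $\prod_{n\in F}r^2/b_n^2$ over all finite sets $F$ of indices. The estimate by leading coefficients, e.g.\ \cite[Proposition~2.2]{PW22}, has only the terms with $F=\{0,\dots,N-1\}$. This is why that estimate depends on the arrangement of the $b_n$ and the present one does not.
\end{remark}

\section{Upper bounds}\label{sec:upper}

\subsection{A bound from determinant estimates}

The next statement is \cite[Theorem~4.1]{Rei25}, with an explicit constant and for the whole matrix.

\begin{theorem}\label{thm:upper}
Let $H$ be a limit circle Hamburger Hamiltonian. Let $(f_n)_{n\ge0}$, $(g_n)_{n\ge0}$ be nondecreasing sequences with finite limits $f_\infty,g_\infty$, and let $\nu,K,\gamma,\delta>0$ with $\gamma+\delta=1$. If
\begin{equation}\label{hyp}
\big(\det\Omega(x_m,x_n)\big)^\nu\le K(f_n-f_m)^\gamma(g_n-g_m)^\delta\qquad\text{for all }m<n,
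\end{equation}
then, for sufficiently large $r$,
\[
\max_{|z|=r}\log\|W_H(z)\|\le\frac{4K}\nu\,r^{2\nu}(f_\infty-f_0)^\gamma(g_\infty-g_0)^\delta .
\]
\end{theorem}

We prepare the proof with a lemma about arbitrary Hamiltonians. Assume $r^2\det\Omega(0,L)>1$. As in \cite[Definition~5.1]{LRW24}, choose $0=\sigma_0<\dots<\sigma_\kappa=L$ such that
\[
r^2\det\Omega(\sigma_{k-1},\sigma_k)=1\quad(1\le k<\kappa),\qquad r^2\det\Omega(\sigma_{\kappa-1},L)\le1 .
\]
The points are found successively by continuity. The process ends because each step but the last has length at least $1/r$. Note that $\kappa\ge2$. Put
\[
d_k:=r^2\det\Omega(\sigma_{k-2},\sigma_k)\ge1,\qquad k=2,\dots,\kappa .
\]

\begin{lemma}\label{lem:upper}
For $|z|=r$ we have $\displaystyle\|W_H(z)\|\le e^2rL\prod_{k=2}^\kappa\big(e^2\sqrt{d_k}\big)$.
\end{lemma}

\begin{proof}
Put $Q_k:=r\Omega(\sigma_{k-1},\sigma_k)$ for $1\le k<\kappa$. Put $Q_\kappa:=r\Omega(\tau,L)$, where $\tau\in[\sigma_{\kappa-2},\sigma_{\kappa-1}]$ is chosen with $\det Q_\kappa=1$. Each $Q_k$ has determinant $1$ and trace at most $rL$. So the norms $|v|_k:=|Q_k^{1/2}v|$ are within a factor $\sqrt{rL}$ of the Euclidean norm. Let $y$ solve \eqref{sys}.

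\emph{Crossing an interval.} Since $Q_k^{1/2}JQ_k^{1/2}=J$, the function $\eta:=Q_k^{1/2}y$ satisfies $\eta'=zJQ_k^{-1/2}HQ_k^{-1/2}\eta$. Thus $|\eta'|\le r\tr(Q_k^{-1}H)|\eta|$. The integral of $r\tr(Q_k^{-1}H)$ over $[\sigma_{k-1},\sigma_k]$ is at most $\tr(Q_k^{-1}Q_k)=2$, and Gr\"onwall's inequality gives
\[
|y(\sigma_k)|_k\le e^2|y(\sigma_{k-1})|_k .
\]

\emph{Changing the norm.} For $k\ge2$, the matrix $R:=r\Omega(\sigma_{k-2},\sigma_k)$ dominates both $Q_{k-1}$ and $Q_k$. The two eigenvalues of $Q_{k-1}^{-1/2}RQ_{k-1}^{-1/2}$ are at least $1$ and have product $d_k$, so neither exceeds $d_k$. Hence $Q_k\le R\le d_kQ_{k-1}$, that is,
\[
|v|_k\le\sqrt{d_k}\,|v|_{k-1}.
\]

Using these two estimates in turn, and passing to the Euclidean norm at $0$ and at $L$, we obtain the asserted bound for $|y(L)|/|y(0)|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Put $V:=K(f_\infty-f_0)^\gamma(g_\infty-g_0)^\delta$, which is positive by \eqref{hyp}. If $\nu>1/2$, the assertion follows from the Gr\"onwall bound $\log\|W_H(z)\|\le rL$. Let $\nu\le1/2$. For $d\ge1$ we then have $2+\frac12\log d\le\frac1\nu+\log d\le d^\nu/\nu$, so Lemma~\ref{lem:upper} yields
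\[
\log\|W_H(z)\|\le2+\log(rL)+\frac{r^{2\nu}}\nu\sum_{k=2}^\kappa\big(\det\Omega(\sigma_{k-2},\sigma_k)\big)^\nu .
\]
It suffices to show that the sum is at most $3V$.

Let $I_k$ be the set of those $j$ for which $(x_{j-1},x_j)$ meets $(\sigma_{k-2},\sigma_k)$. It consists of consecutive integers. By \eqref{hyp}, and a passage to the limit if $I_k$ is infinite,
\[
\big(\det\Omega(\sigma_{k-2},\sigma_k)\big)^\nu\le K\Big(\sum_{j\in I_k}(f_j-f_{j-1})\Big)^\gamma\Big(\sum_{j\in I_k}(g_j-g_{j-1})\Big)^\delta .
\]
If $j\in I_k\cap I_{k'}$ with $k'\ge k+3$, then $(x_{j-1},x_j)$ contains $[\sigma_k,\sigma_{k+1}]$. This is impossible, since $H$ is constant of rank one on $(x_{j-1},x_j)$ while $\det\Omega(\sigma_k,\sigma_{k+1})=r^{-2}$. So each $j$ lies in at most three of the sets $I_k$. Summing over $k$ with H\"older's inequality gives the bound $3V$.
\end{proof}

\subsection{Matching the lower bound}

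Lemmas~\ref{lem:growth} and~\ref{lem:upper} fit together. Set
\[
\Lambda(r):=\sup\sum_{j=1}^n\log\Big(1+2r\sqrt{\det\Omega(t_{j-1},t_j)}\Big),
\]
where the supremum is over all $n$ and all $0\le t_0<\dots<t_n\le L$.

\begin{corollary}\label{cor:two}
For every Hamiltonian on a finite interval $(0,L)$ and every $r>0$ with $r^2\det\Omega(0,L)>1$,
\[
\tfrac12\Lambda(r)\le\log\|W_H(ir)\|\le\max_{|z|=r}\log\|W_H(z)\|\le4\Lambda(r)+\log(rL)+2 .
\]
\end{corollary}

\begin{proof}
Apply Lemma~\ref{lem:growth} with $y(0)=(1,i)^\top$. Then $E(0)=1$, so $\log E(L)\ge\Lambda(r)$, while $E(L)\le\frac12|y(L)|^2\le\|W_H(ir)\|^2$. For the upper bound, insert $e^2\sqrt{d_k}\le8\sqrt{d_k}\le(1+2\sqrt{d_k})^2$ into Lemma~\ref{lem:upper}. The even $k$ contribute at most $2\Lambda(r)$ to the logarithm, and so do the odd $k$.
\end{proof}

\begin{remark}
The trivial partition shows that $\log(rL)=\mathrm O(\Lambda(r))$. Hence $\log\|W_H(ir)\|$ and $\Lambda(r)$ are comparable for large $r$. The estimate in \cite[Section~5]{LRW24} uses only the number $\kappa$ of intervals and leaves a factor $\log r$ between its two sides.
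\end{remark}

\end{document}
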